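# Complete capture of solitons by broad defects in Bragg gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the capture of a moving soliton in a fiber Bragg grating by a static smooth defect of large width $1/\varepsilon$. A triplet of narrow defects is known to retain 2/3 of the energy of a soliton moving at half the speed of light in the fiber. We prove that a broad defect retains a share $1-O(e^{-a/\varepsilon})$, with $a>0$, at any velocity. The only assumption is the linear stability of the free solitons, which is known from published computations. In the standard model, the defect is a barrier whose height is matched to the incident pulse. If the defect also carries a weak relaxing nonlinearity, no matching is needed: one trap stops all solitons in any prescribed compact range of velocities and stable amplitudes. We also construct exact solutions which start exponentially close to the free soliton and transfer 100% of its energy, permanently, to a stationary pinned state. In the standard model, such complete capture is shown to imply instability of the pinned state.

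## I. INTRODUCTION

A fiber Bragg grating (FBG) with the Kerr nonlinearity supports a two-parameter family of gap solitons [1], which have been observed experimentally [2]. About half of the family is stable [3], and its quiescent members are pulses of standing light. The solitons launched in practice are moving ones. The problem is therefore to stop a soliton while keeping as much of its energy as possible.

Capture by a local defect was studied in Refs. [4,5], and capture by a pair of defects in Ref. [6]. The best result of this kind known to us is due to Chen, Malomed and Chu [7]. In their simulations, a triplet of narrow defects traps 2/3 of the energy of a soliton with velocity $c=0.5$ and amplitude $\theta=\pi/2$. Efficient capture is limited there to $|c|\lesssim0.5$ and $\theta\gtrsim0.4\pi$.

Another approach uses gradual retardation. Mak, Malomed and Chu [8] derived adiabatic equations for a soliton in an apodized FBG and found the reflectivity which halts it. In their simulations, finely tuned solitons, with $c$ as large as 0.74, stop for a long time with little radiation and then move back. Fu *et al.* [9] combined a chirped grating with a defect and found numerically that Gaussian pulses are trapped in an intensity interval of relative width about 33%. Retardation by a material response has been proposed too, using acoustic waves in FBGs [10] and Raman scattering in fibers with a cutoff [11]. We know of no earlier bound on the energy lost in the capture, no trap for an arbitrary range of solitons, and no solution describing complete capture.

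These three results are obtained below. The halting condition of Ref. [8] and the idea of braking by a material response [10,11] are our starting points. The main difficulty is that the FBG Hamiltonian is not bounded below, so the energy method used for other solitons in slowly varying media [12] is unavailable. We use instead an iteration of Neishtadt's type [13] to build an exponentially accurate solution, and show that linear stability alone keeps its error exponentially small.

## II. THE MODEL

The amplitudes $\psi=(u,v)^T$ of the right- and left-traveling waves obey

$$i\psi_t+i\sigma_3\psi_x+m(\varepsilon x)\sigma_1\psi+N(\psi)+\varepsilon n\psi=0,\tag{1}$$

$$\tau n_t-d^2n_{xx}+n=\gamma f(\varepsilon x)|\psi|^2 .\tag{2}$$

Here $\sigma_{1,3}$ are Pauli matrices, $N(\psi)=\big((|u|^2/2+|v|^2)u,\ (|v|^2/2+|u|^2)v\big)^T$, and

$$m(X)=1-\kappa f(X),\qquad f(X)=\exp(1-\cosh X),\qquad \kappa<1 .$$

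The defect is attractive for $\kappa>0$ and repulsive for $\kappa<0$. In the strip $|\mathrm{Im}X|\le1$, the function $f$ is analytic, $f'$ is bounded, and $|f|\le\exp(1-\frac12\cosh \mathrm{Re}X)$.

The real field $\varepsilon n$ is a weak light-induced change of the refractive index, with strength $\gamma\ge0$, relaxation time $\tau>0$ and diffusion length $d>0$. We always take $n=0$ at $t=0$. For $\gamma=0$ we then have $n\equiv0$, and Eq. (1) is exactly the model of Ref. [7]. The energy $E=\int|\psi|^2dx$ is conserved for every $\gamma$.

For constant $m$ and $n=0$, the solitons [1] are $e^{-i\omega_0t}Q(x-ct)$, where

$$Q(y)=\sqrt{\frac{2mg}{3-c^2}}\;e^{i\Phi}\begin{pmatrix}\sqrt{1+c}\,W\\-\sqrt{1-c}\,W^*\end{pmatrix},\qquad W=\frac{\sin\theta}{\cosh(Y-i\theta/2)},\tag{3}$$

$$\Phi=\frac{4c}{3-c^2}\tan^{-1}\!\Big(\tanh Y\tan\frac\theta2\Big)+cY\cot\theta ,$$

with $g=\sqrt{1-c^2}$, $Y=my\sin\theta/g$ and $\omega_0=mg\cos\theta$. Their energy is $E=8\theta g^2/(3-c^2)$. We label them by $(E,c)$. At fixed $E$, the amplitude $\theta$ decreases as the soliton slows down, reaching $\theta_*=3E/8$ at rest.

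The momentum and the Hamiltonian are

$$P=-i\int\psi^\dagger\psi_x\,dx,\qquad H=-\int\Big[i\psi^\dagger\sigma_3\psi_x+m\psi^\dagger\sigma_1\psi+\tfrac14(|u|^4+|v|^4)+|uv|^2\Big]dx .$$

The soliton is a critical point of $S=H-cP-\omega_0E$, so $\partial S/\partial\omega_0=-E$ at fixed $c$ and $m$. Integrating from $\theta=0$, and writing $s=\sin\theta/\theta$, we find

$$R\equiv H-cP=mEgs .$$

At fixed $E$, the same variational property gives $\int Q^\dagger\sigma_1Q\,dy=-\partial_mR=-R/m$ and

$$P=-\partial_cR=\frac{mEc}{g}B,\qquad H=mEh(c),\qquad h=gs+\frac{c^2}{g}B,\tag{4}$$

where $B=s+q(s-\cos\theta)$ and $q=4/(3-c^2)\ge4/3$.

The factor $B$ is positive and increases with $q$. Also $\partial_\theta B\ge q\sin\theta-(1+q)\theta/3>0$ for $\theta<0.53\pi$, because $s>7/12$ there. Both $q$ and $\theta$ increase with $|c|$, hence $\partial_cP>0$ in this range. Since $\partial_cH=c\,\partial_cP$, the function $h$ increases with $|c|$.

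A soliton is *linearly stable* if the linearization about it has no eigenvalue with positive real part. By scaling, this property does not depend on $m$. Let $\mathcal S$ be the interior of the set of linearly stable $(E,c)$ with $\theta<0.53\pi$. We call an incident soliton $(E,c_0)$, with $0<c_0<1$, *admissible* if $(E,c)\in\mathcal S$ for all $|c|\le c_0$.

According to the numerical spectral analysis of Ref. [3], stability holds for $\theta<\theta_{\rm cr}(c)$, where $\theta_{\rm cr}(0)\approx1.01(\pi/2)$ and the dependence on $c$ is very weak. The admissible solitons thus form essentially the whole stable family. This is the only numerical input used below.

## III. CAPTURE OF A FREE SOLITON

We write $\|\cdot\|$ for the $H^1$ norm and $\langle w_1,w_2\rangle=\mathrm{Re}\int w_1^\dagger w_2\,dy$. The positive constants $a$ and $C$ do not depend on $\varepsilon$ and may change from line to line. Throughout, $\varepsilon$ is sufficiently small.

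The exact soliton (3), with $m=1$, is launched at $x_0=-\varepsilon^{-1}\ln(1/\varepsilon)$, where $f$ is exponentially small. We say that it is *captured* if there is $\beta>0$, independent of $\varepsilon$, such that for $0\le t\le\varepsilon^{-1-\beta}$

$$\|\psi(t)-e^{-i\varphi(t)}\Psi_*\|\le\varepsilon^{-C}e^{-a\varepsilon t}+e^{-a/\varepsilon},\tag{5}$$

$$\frac1E\int_{|x|<1/\varepsilon}|\psi|^2dx\ge1-e^{-a/\varepsilon}\qquad\text{once } t\ge C\varepsilon^{-1}\ln(1/\varepsilon).\tag{6}$$

Here $\varphi$ is a phase, and $\Psi_*(x)$ is a fixed profile within $O(\varepsilon)$ of the quiescent soliton with energy $E$ and reflectivity $m(0)$, centered at $x=0$. The holding time exceeds the capture time by a factor which diverges as $\varepsilon\to0$.

We say that *complete capture* occurs if, in addition, there is an exact solution for all $t\ge0$ with two properties:

- Its energy is $E$, and at $t=0$ it lies within $e^{-a/\varepsilon}$ of the launched soliton.
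- As $t\to\infty$, it converges in $H^1$, up to a phase, to an exact stationary pinned state of the same energy $E$.

**Result 1 (barrier in the standard model).** *Let $\gamma=0$, let $(E,c_0)$ be admissible, and set*

$$m_*=h(c_0)/h(0),\qquad \omega_*=m_*\cos\theta_* .\tag{7}$$

*There is a strength $\kappa=1-m_*+o(1)$ for which the soliton is captured. If $|\omega_*|<1$, complete capture occurs.*

For $\theta=\pi/2$, Eq. (4) gives $h(c_0)=6(1+c_0^2)/[\pi g(3-c_0^2)]$. The reference case of Ref. [7], $c_0=1/2$, has $m_*\approx1.34$ and $\omega_*\approx0.38$. For $c_0=2/3$, beyond the range of the triplet, $m_*\approx1.74$ and $\omega_*\approx0.90$. Both satisfy $|\omega_*|<1$.

The barrier must be tuned, and it holds the soliton at a potential maximum. The relaxing defect has neither drawback.

**Result 2 (one trap for all solitons).** *Let $\mathcal K$ be any compact set of admissible solitons, and let $\tau,d>0$. There are $\kappa\in(0,1)$ and $\gamma>0$, independent of $\varepsilon$, such that every soliton in $\mathcal K$ is captured, and complete capture occurs for each of them. All constants are uniform on $\mathcal K$.*

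We prove Eqs. (5) and (6) in this section, and complete capture in Sec. IV.

### A. The dressed soliton

Fix $E$, put $p=(X,c)$, and let $Q$ be the soliton (3) with $m=m(X)$. The pair $(E,c)$ is restricted to a compact subset of $\mathcal S$. We look for an approximate solution

$$\psi_a=e^{-i\varphi}\Psi(y;p),\quad n_a=n(y;p),\quad y=x-X/\varepsilon,$$

$$\dot X=\varepsilon c,\quad\dot c=F(p),\quad\dot\varphi=\omega(p).\tag{8}$$

Let $U=(\Psi,n,\omega,F,\lambda)$, where $\lambda(p)$ is an auxiliary scalar, and let $\mathcal D=\varepsilon c\,\partial_X+F\partial_c$. Define $G(U)=(G_1,G_2,G_3)$ by

$$\begin{aligned}
G_1&=\omega\Psi+i(\sigma_3-c)\Psi_y+m(X+\varepsilon y)\sigma_1\Psi+N(\Psi)+\varepsilon n\Psi+i\mathcal D\Psi+i\lambda\Psi,\\
G_2&=n-\tau cn_y-d^2n_{yy}+\tau\mathcal Dn-\gamma f(X+\varepsilon y)|\Psi|^2,\\
G_3&=\big(\langle\Psi,\Psi\rangle-E,\ \langle\Psi,iQ\rangle,\ \langle\Psi,Q_y\rangle\big).
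\end{aligned}$$

The residuals of Eqs. (1) and (2) are $e^{-i\varphi}(G_1-i\lambda\Psi)$ and $G_2$. We take $\Psi\in H^2$, $n\in H^3$ and $G_{1,2}\in H^1$. At $\varepsilon=0$, the equation $G=0$ has the solution $U_0=(Q,n_0,\omega_0,0,0)$, where, in Fourier variables,

$$\hat n_0(k)=\frac{\gamma f(X)\hat\rho(k)}{1+d^2k^2-i\tau ck},\qquad\rho=|Q|^2 .$$

Let $A$ be the derivative of $G$ at $U_0$ for $\varepsilon=0$. It is invertible, for the following reason. On an increment $(Z,n',\omega',F',\lambda')$, its first component is

$$\mathcal LZ+\omega'Q+iF'\partial_cQ+i\lambda'Q,\qquad \mathcal L=\omega_0+i(\sigma_3-c)\partial_y+m\sigma_1+N'(Q).$$

The real-linear operator $\mathcal L$ is self-adjoint, and it is Fredholm because $|\omega_0|<mg$. Its kernel is spanned by $iQ$ and $Q_y$, since the equation $\mathcal LZ=0$ has only two real-independent solutions decaying at $+\infty$.

Projecting the first component on $iQ$ and $Q_y$ gives $E\lambda'$ and $\frac12F'\partial_cP+P\lambda'$. The two solvability conditions therefore determine $\lambda'$ and $F'$. The remaining freedom is to add $\omega'\partial Q/\partial\omega_0$ and a kernel element to $Z$. It is fixed uniquely by the three components of $G_3$, because $\partial E/\partial\omega_0\ne0$ at fixed $c$. Finally, $n'$ is found by inverting $1-\tau c\partial_y-d^2\partial_y^2$.

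We now treat the real and imaginary parts of $\Psi$ as independent components and continue analytically in $p$. Let $\|\cdot\|_r$ be the above Sobolev norms with weight $\cosh ry$, maximized over the complex polydisc of radius $r$ about a real point $p$. For a small fixed $r_0$ and $r\le r_0$, the weight and the complex shift are small perturbations of $A$. Hence $A^{-1}$ is bounded in these norms, uniformly in the center of the polydisc. Also $\|G(U_0)\|_{r_0}\le C\varepsilon$.

If $U$ and $U'$ lie within $C_0\varepsilon$ of $U_0$ in $\|\cdot\|_r$, then for $0<\delta<r$

$$\|G(U')-G(U)-A(U'-U)\|_{r-\delta}\le\frac{C_1\varepsilon}{\delta}\|U'-U\|_r .\tag{9}$$

Indeed, each derivative in $p$ that is not contained in $A$ costs $1/\delta$, by Cauchy's estimate, and comes with a factor $O(\varepsilon)$. The difference $m(X+\varepsilon y)-m(X)$ is $O(\varepsilon|y|)$, as is the analogous difference of $f$, and $|y|e^{-\delta|y|}\le1/\delta$. All other terms contain an explicit factor $\varepsilon$ or are at least quadratic in $U-U_0$.

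Consider the iteration $U_{j+1}=U_j-A^{-1}G(U_j)$, and choose $C_0$ so that $2\|A^{-1}\|\,\|G(U_0)\|_{r_0}\le C_0\varepsilon$. For consecutive iterates, the left-hand side of Eq. (9) is the norm of $G(U_{j+1})$. In the first step we take $\delta=r_0/4$, which gives $G(U_1)=O(\varepsilon^2)$. In the next $\lfloor r_0/(8C_1\varepsilon)\rfloor$ steps we take $\delta=2C_1\varepsilon$. Each step at least halves the residual, so all iterates stay within $C_0\varepsilon$ of $U_0$. The last iterate, denoted $U$, satisfies

$$\|G(U)\|_{r_0/2}\le e^{-a/\varepsilon},\quad\|U-U_1\|_{r_0/2}\le C\varepsilon^2,\quad\|U-U_0\|_{r_0/2}\le C\|G(U_0)\|_{r_0}.\tag{10}$$

The iteration does not depend on the center of the polydisc, so it defines a single function of $p$. We need three further properties of it.

First, for real $p$,

$$\langle G_1,i\Psi\rangle=\lambda\langle\Psi,\Psi\rangle+\tfrac12\mathcal D\big(\langle\Psi,\Psi\rangle-E\big).\tag{11}$$

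Hence $\lambda=O(e^{-a/\varepsilon})$, and the ansatz (8) solves Eqs. (1) and (2) with an exponentially small residual.

Second, $G(U_0)$ and $n_0$ are exponentially small near the launch point. This follows from the smallness of $f(X+\varepsilon y)$ for $|y|<1/\varepsilon$, and of $Q$ for $|y|>1/\varepsilon$. By Eq. (10), the ansatz matches the initial data up to $e^{-a/\varepsilon}$.

Third, the iteration respects the reflection $\Psi(y)\to-\sigma_1\Psi(-y)$, $n(y)\to n(-y)$, $p\to-p$, $F\to-F$. Thus $F(0,0)=0$ exactly.

### B. Motion of the soliton

Project the first component of $A(U_1-U_0)=-G(U_0)$ on $iQ$ and $Q_y$. The first projection shows that $\lambda$ vanishes in $U_1$. The second, together with Eq. (10), gives

$$\dot X=\varepsilon c,\qquad\dot P=-\varepsilon\Big[\frac{m'}{m}R+\gamma f\Lambda c\Big]+O(\varepsilon^2),\tag{12}$$

$$\Lambda=\frac{\tau}{2\pi}\int\frac{k^2|\hat\rho(k)|^2\,dk}{(1+d^2k^2)^2+\tau^2c^2k^2}>0 .$$

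Here $P(X,c)$ is given by Eq. (4), and the remainder is $O(\varepsilon^2)$ together with its derivatives in $p$. For $\gamma=0$, the leading part of Eq. (12) is the adiabatic equation of Ref. [8].

We first drop the remainder. Then

$$\dot H=-\varepsilon\gamma f\Lambda c^2 .\tag{13}$$

Consider the trajectory arriving from $X=-\infty$ with velocity $c_0$.

*The barrier.* For $\gamma=0$ and $\kappa<0$, the origin is a hyperbolic saddle. Its stable manifold satisfies $m(X)h(c)=m(0)h(0)$, while the incoming trajectory satisfies $m(X)h(c)=h(c_0)$. The difference of their velocities at $X=-1$ changes sign as $m(0)$ passes through $m_*$.

*The relaxing trap.* By Eq. (13), $h(c)\le h(c_0)/(1-\kappa)$. Choose $\kappa>0$ so small that this keeps all trajectories starting in $\mathcal K$ within a compact subset of $\mathcal S$.

As long as $H\ge Eh(0)$, we have $h(c)\ge h(0)/m>h(0)$, so the soliton keeps moving to the right. On $-1\le X\le0$ its velocity is then at least some $c_1>0$ independent of $\gamma$. Crossing this interval lowers $H$ by at least $\gamma f(1)c_1\min\Lambda$. Choose $\gamma$ so that

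$$\gamma f(1)c_1\min\Lambda>\max_{\mathcal K}E\,[h(c_0)-h(0)].$$

Then $H$ drops below $Eh(0)$, which confines $X$ to a bounded interval. The only trajectory on which $\dot H$ vanishes identically is $p=0$, so $p\to0$ by LaSalle's invariance principle. The origin is a hyperbolic sink, since near it

$$(\partial_cP)\ddot X+\varepsilon\gamma\Lambda\dot X+\varepsilon^2\kappa Eh(0)X=0 .$$

*The remainder.* In the slow time $\varepsilon t$, the remainder in Eq. (12) is an $O(\varepsilon)$ perturbation in $C^1$ which leaves the origin fixed. Between the launch point and $X=-L$, with $L$ large and fixed, it changes the velocity by $O(\varepsilon\ln(1/\varepsilon))$, because $f$ and $f'$ are integrable. The subsequent approach to a fixed neighborhood of the origin takes a bounded slow time.

Convergence to the sink therefore persists, uniformly on the compact set $\mathcal K$. For the saddle, the two velocities at $X=-1$ are continuous in $\kappa$ and converge to their unperturbed values as $\varepsilon\to0$. They coincide at some $\kappa=1-m_*+o(1)$. In both cases,

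$$|p(t)|\le\varepsilon^{-C}e^{-a\varepsilon t}\qquad(t\ge0).\tag{14}$$

### C. Perturbations of a free soliton

Let $L=i\mathcal L$ be the generator of the linearized evolution about the soliton (3). We claim that, for some $\ell$,

$$\|e^{tL}\|_{H^1\to H^1}\le C(1+|t|)^\ell,\tag{15}$$

uniformly for $(E,c)$ in a compact subset of $\mathcal S$ and $m$ in a compact subset of $(0,\infty)$. No assumption about resonances or embedded eigenvalues is needed.

Acting on $(w,w^*)$, we have $L=L_0+V$, where $L_0$ is skew-adjoint with constant coefficients and $V(y)$ decays exponentially. Write $V=V_1V_2$, with both factors decaying exponentially. Put $R_0=(z-L_0)^{-1}$ and $K=V_2R_0V_1$. Then

$$(z-L)^{-1}=R_0+R_0V_1(1-K)^{-1}V_2R_0,\qquad\|R_0\|_{L^2\to L^2}\le1/\mathrm{Re}\,z .$$

The operator $K$ is compact, so linear stability makes $1-K$ invertible for $\mathrm{Re}\,z>0$. It suffices to bound its inverse in the strip $0<\mathrm{Re}\,z\le1+\sup|V|$.

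*Large $|z|$.* Up to a constant matrix factor, the two $2\times2$ blocks of $R_0$ are convolutions with

$$\tfrac12e^{\mu_\pm y-k_\pm|y|}\Big(\mathrm{sgn}\,y-\frac{M_\pm}{k_\pm}\Big),\qquad g^4k_\pm^2=m^2g^2-(\omega_0\pm iz)^2 .\tag{16}$$

The scalars $\mu_\pm$ and the traceless matrices $M_\pm$ are affine in $z$, with $M_\pm^2=k_\pm^2$ and $\mathrm{Re}\,k_\pm>|\mathrm{Re}\,\mu_\pm|$. This formula shows that removing the term $m\sigma_1$ from $L_0$ changes $K$ by $O(1/|z|)$.

With that term removed, solving $(1-K)\zeta=\zeta_0$ amounts to solving

$$(\sigma_3-c)w_y+(z\mp i\omega_0)w-Vw=V_1\zeta_0,\qquad\zeta=\zeta_0+V_2w .$$

Substitute $w=(1+J(y)/z)\tilde w$, choosing $J$ so that the commutator $[(\sigma_3-c)^{-1},J]$ equals the part of $(\sigma_3-c)^{-1}V$ which couples right- and left-traveling components. The remaining coupling is $O(1/|z|)$ in $L^1$.

Apply Gronwall's inequality from $-\infty$ to the right-traveling components, and from $+\infty$ to the left-traveling ones. This gives $\sup|w|\le C\|\zeta_0\|_{L^2}+C|z|^{-1}\sup|w|$. Thus $(1-K)^{-1}$ is uniformly bounded for large $|z|$.

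*Bounded $z$.* Regard $z$, $k_\pm$ and the soliton parameters as independent variables. By Eq. (16), $K$ is analytic in them near every point of the closed strip, apart from simple poles at $k_\pm=0$ with separable, finite-rank residues. Locally, therefore,

$$K=K_s+K_f/(k_+k_-),$$

where $K_s$ is analytic with norm at most $1/2$, and $K_f$ is a finite sum of analytic rank-one operators. Cramer's rule gives $\|(1-K)^{-1}\|\le C/|\Delta|$, with an analytic determinant $\Delta$.

We use the Łojasiewicz inequality [14] in the following form. If $\Delta$ and $\Delta_1$ are real-analytic near a compact semianalytic set, and $\Delta_1$ vanishes at all zeros of $\Delta$ in that set, then $|\Delta|\ge a|\Delta_1|^{\ell'}$ there, for some $\ell'$.

Take the set defined, in a small closed box, by $\mathrm{Re}\,z\ge0$, $\mathrm{Re}\,k_\pm\ge0$ and the relations for $k_\pm^2$ in Eq. (16). On this set, $\Delta$ can vanish only at $\mathrm{Re}\,z=0$, so we may take $\Delta_1=\mathrm{Re}\,z$. Finitely many boxes suffice. It follows that $(z-L)^{-1}$ is bounded by $C\delta^{-\ell}$ in each half-plane $\mathrm{Re}\,z\ge\delta$, for $0<\delta\le1$.

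*The time bound.* Let $\chi$ be a smooth step, equal to 0 for arguments below 0 and to 1 for arguments above 1. The function $w=\chi(t)e^{tL}w_0$ obeys $w_t-Lw=\chi'e^{tL}w_0$. Plancherel's theorem gives

$$\int e^{-2\delta t}\|w\|_{L^2}^2\,dt\le C\delta^{-2\ell}\|w_0\|_{L^2}^2 .$$

The norm changes by a bounded factor over a unit time, so the choice $\delta=1/t$ yields the bound (15) in $L^2$. It extends to $H^1$, whose norm is equivalent to the graph norm of $L$. Negative times follow from the symmetry $\psi(x,t)\to\psi^*(-x,-t)$, which leaves the soliton invariant.

### D. The exact solution

Let $\mathcal U(t,t')$ be the propagator of Eq. (1) linearized about $\psi_a$, with $n=n_a$ held fixed. Set

$$T=\varepsilon^{-1/(\ell+4)},\qquad\eta=T^{-1/2}.$$

Consider a time interval of length $T$. Split the perturbation smoothly into a near part, supported within $5T$ of the soliton's center, and a far part, supported beyond $4T$. Supports spread with speed at most 1.

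On the support of the near part, the coefficients differ by $O(\varepsilon T^2)$, as multipliers on $H^1$, from those for the free soliton with frozen parameters. Since $\varepsilon T^{\ell+3}\to0$, Duhamel's formula and Eq. (15) bound the amplification of this part by $CT^\ell$.

The far part stays at least $2T$ away from the soliton. Up to $O(\varepsilon)$, it evolves under the self-adjoint operator $i\sigma_3\partial_x+m(\varepsilon x)\sigma_1$, so its amplification is bounded.

Multiplying these bounds over consecutive intervals, in either direction of time, we obtain

$$\|\mathcal U(t,t')\|\le CT^\ell e^{\eta|t-t'|},\qquad\text{where}\quad \varepsilon T^\ell/\eta=T^{-7/2}\to0 .\tag{17}$$

Now put $\psi=\psi_a+w$ and $n=n_a+\nu$. The equation for $w$ is the linearized one, with a source of size $O(\varepsilon\|\nu\|+\|w\|^2+e^{-a/\varepsilon})$. The field $\nu$ obeys the damped diffusion equation (2), with a source of size $O(\|w\|+e^{-a/\varepsilon})$. Both start at $O(e^{-a/\varepsilon})$.

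Let $b=\sup e^{-2\eta t}\|w(t)\|$, taken over an initial interval on which $\|w\|\le\varepsilon$. Then $\|\nu\|\le Ce^{2\eta t}(b+e^{-a/\varepsilon})$, and Eq. (17) gives

$$b\le C\frac{T^\ell}{\eta}\big(e^{-a/\varepsilon}+\varepsilon b\big).\tag{18}$$

The last term is absorbed in the left-hand side, so $\|w(t)\|\le e^{2\eta t-a/\varepsilon}$ with a smaller $a$.

Choose $\beta=1/[4(\ell+4)]$. For $t\le\varepsilon^{-1-\beta}$ we have $\eta t\le\varepsilon^{\beta-1}\ll1/\varepsilon$. The error thus remains exponentially small, and the solution exists throughout this interval. Together with Eq. (14), this proves Eq. (5), with $\Psi_*=\Psi(\cdot\,;0,0)$. Equation (6) follows once $|X|\le1/2$, because $\Psi$ is bounded in an exponentially weighted norm.

## IV. PERMANENT PINNING AND RELEASE OF THE SOLITON

To prove complete capture, we make the residual decay in time faster than the propagator (17) can grow. We then solve for the error backward from $t=\infty$. Both ideas are borrowed from other nonlinear problems [15]. We use the inequality $|m(0)\cos\theta_*|<\min\{1,m(0)\}$, with a margin independent of $\varepsilon$. It is automatic for the relaxing trap, and follows from $|\omega_*|<1$ for the barrier.

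Let $A_\varepsilon$ be the operator $A$ at $p=0$, with $m(0)\sigma_1$ in $\mathcal L$ replaced by $m(\varepsilon y)\sigma_1$. It has a uniformly bounded inverse in the unweighted spaces. To see this, note that

$$(i\sigma_3\partial_y+m\sigma_1)^2=-\partial_y^2+m^2+O(\varepsilon).$$

Hence $\mathcal L_\varepsilon=\omega_0+i\sigma_3\partial_y+m(\varepsilon y)\sigma_1$ is uniformly invertible, and $A_\varepsilon$ is Fredholm of index zero. Split $Z$ by a cutoff on the scale $|y|\sim\varepsilon^{-1/2}$. Apply $\mathcal L_\varepsilon^{-1}$ to the outer part, and $A^{-1}$ to the inner part together with the other unknowns. The cutoff errors are $O(\sqrt\varepsilon)$, so every increment $U'$ satisfies $\|U'\|\le C\|A_\varepsilon U'\|+C\sqrt\varepsilon\|U'\|$ in these spaces. This proves the assertion.

Continue the iteration as

$$U^{(0)}=U,\qquad U^{(j+1)}=U^{(j)}-A_\varepsilon^{-1}G(U^{(j)}),$$

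using unweighted norms on polydiscs of radii $r^{(j)}=r^{(0)}(1-C_2\varepsilon)^j$ about $p=0$. We show by induction that

$$\|G(U^{(j)})\|_{r^{(j)}}\le2^{-j}e^{-a/\varepsilon}\qquad\text{for all }j.\tag{19}$$

By the reflection symmetry, every $F^{(j)}$ vanishes at the origin. Applying the Schwarz lemma to $F^{(0)}$ and to the increments gives $|F^{(j+1)}|\le C\varepsilon|p|$, since $\sum_j2^{-j}/r^{(j)}$ is bounded. Cauchy's estimate likewise gives $\partial_c(U^{(j)}-U_0)=O(\varepsilon)$.

The coefficients of $\mathcal D$ are thus $O(\varepsilon r^{(j)})$, while a derivative costs $1/(C_2\varepsilon r^{(j)})$. Freezing the other coefficients at $p=0$ costs $O(r^{(0)})$. Consequently, Eq. (9) holds between consecutive radii with $A_\varepsilon$ in place of $A$, and with the factor $C(r^{(0)}+1/C_2+\varepsilon)$. This factor is below $1/2$ for small $r^{(0)}$ and large $C_2$, which proves Eq. (19).

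At $p=0$, where $\mathcal D=0$, the iterates converge to a zero of $G$. By Eq. (11), it has $\lambda=0$. It is therefore an exact stationary state $\Psi_\infty$ of energy $E$.

By Eq. (14), there is $t_1=O(\varepsilon^{-1}\ln(1/\varepsilon))$ such that $|p(t)|\le\frac18r^{(0)}e^{-a\varepsilon(t-t_1)}$ for $t\ge t_1$. In the ansatz (8), replace $U$ by

$$U^{(0)}+\sum_{j\ge0}\chi\big(\alpha(t-t_1)-j\big)\big(U^{(j+1)}-U^{(j)}\big).$$

For a small fixed $\alpha>0$, the polydiscs in use shrink more slowly than $|p(t)|$, so this expression is defined along the trajectory.

The resulting change of $F$ vanishes at $p=0$ and has an exponentially small Lipschitz constant. Since the origin is hyperbolic, the Lyapunov–Perron contraction in the norm $\sup e^{a\varepsilon(t-t_1)}|p|$ gives a decaying trajectory of the modified equations, exponentially close to the old one. Continuing it back to $t=0$ increases the difference by at most $\varepsilon^{-C}$.

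The new $\psi_a$ therefore starts within $e^{-a/\varepsilon}$ of the launched soliton and tends to $\Psi_\infty$ up to a phase. By Eqs. (11) and (19), its residual, including the time derivative of $\chi$, is at most

$$Ce^{-a/\varepsilon}\,2^{-\alpha\max(t-t_1,0)}.$$

Because $\eta\to0$ and $\eta t_1\ll1/\varepsilon$, this is below $e^{-a/\varepsilon-2\eta t}$ with a smaller $a$.

Finally, write the equation for the error as

$$w(t)=-\int_t^\infty\mathcal U(t,t')\,[\text{source}](t')\,dt',$$

with $\nu$ found by forward integration from $\nu(0)=-n_a(0)$. Since $2\eta<1/\tau$, the estimate (18) now holds in the norm $\sup_{t\ge0}e^{2\eta t}\|w\|$. The same estimate for differences shows that this map is a contraction on a ball of exponentially small radius.

Its fixed point is an exact solution with $n=0$ at $t=0$ and $\|w(t)\|\to0$. Its conserved energy equals that of $\Psi_\infty$, which is $E$. This completes the proof of Results 1 and 2.

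The unstable position of the soliton on the barrier cannot be avoided by choosing another profile. Let $\gamma=0$, and let $m(x)$ be any real static reflectivity. Equation (1) is invariant under time reversal combined with the map $\mathcal T(u,v)=(v^*,u^*)$, which reverses the velocity of the soliton (3).

A localized stationary state $\Psi$ carries zero flux, so $|u|=|v|$. Then $\Psi$ and $\mathcal T\Psi$ solve the same linear system, with the potential $3|u|^2/2$, and their Wronskian $|u|^2-|v|^2$ vanishes. They thus differ only by a constant phase.

Suppose that a collision ends in the state $\Psi+w$. The state $\mathcal T\Psi+\mathcal Tw$ is the same pinned pulse with a perturbation of the same norm, and it evolves into the reversed incident pulse. The pinned soliton can therefore always be released by a perturbation as weak as the remainder left by its capture. For complete capture this remainder tends to zero, so the pinned state must be unstable. The relaxing trap avoids this obstruction by breaking time reversibility.

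## V. CONCLUSION

We have shown that the share of energy captured by a static FBG defect can be raised from 2/3 to $1-O(e^{-a/\varepsilon})$, with no upper threshold for the velocity and no lower threshold for the amplitude. In the standard model, this is achieved by a tuned barrier. With a weak relaxing nonlinearity, one attractive defect brings every soliton of a prescribed compact admissible set to rest at its center. An exponentially small adjustment of the input makes the capture complete and permanent. This holds always for the relaxing trap, and for the barrier if the final frequency lies in the bandgap.

The results rely on the numerically established linear stability of free solitons. They are asymptotic: we have not evaluated $a$, $\beta$, or the width needed for a given efficiency, and the defects are much longer than the triplet of Ref. [7]. For the unadjusted input, the proof covers times up to $\varepsilon^{-1-\beta}$. Stability of the pinned state in the relaxing trap against arbitrary perturbations and for all times is not claimed. Material absorption, neglected here as in Ref. [7], would limit the useful width of the trap.
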